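\documentclass[11pt]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbb{A}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\tX}{\widetilde{X}}
\newcommand{\hX}{\widehat{X}}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ord}{ord}
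\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{Separable endomorphisms of Gorenstein del Pezzo surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the Gorenstein del Pezzo surfaces, of any Picard rank, that have a separable int-amplified endomorphism in characteristic $p\geq 7$, allowing wild ramification. They are the quotients of equivariant compactifications of $\Gm^2$ or $\Ga^2$ by finite groups of order prime to $p$ acting freely in codimension one. The additive group contributes exactly seven new surfaces. As a consequence we settle the last open case in characteristic zero.
\end{abstract}
\maketitle

\section{Introduction}

Let $X$ be a normal projective variety over an algebraically closed field $k$. A surjective morphism $f\colon X\to X$ is \textit{int-amplified} if $f^*A-A$ is ample for some ample Cartier divisor $A$. This amounts to asking that every eigenvalue of $f^*$ on $N^1(X)$ have absolute value greater than $1$ \cite{Meng}. The model examples are the power maps of toric varieties. In characteristic zero, a klt Fano variety with such an endomorphism is expected to be a finite quotient of a toric variety. Nakayama proved this for surfaces of Picard rank $>1$ \cite{Nakayama21}. Joshi proved it for the Gorenstein del Pezzo surfaces of rank $1$, except for one surface $S'(E_8)$ \cite{Joshi}.

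In characteristic $p$, every variety defined over a finite field has a Frobenius endomorphism, so the natural question concerns \textit{separable} endomorphisms. When $p\nmid\deg f$, Kawakami and Totaro showed that $X$ satisfies Bott vanishing \cite[Theorem C]{KT}, and this is the main tool in \cite{Joshi}. For separable maps in general, both the tool and the expected answer fail. Nakayama found a non-toric smooth rational surface with a separable polarized endomorphism \cite[Example 4.5]{Nakayama10}, and Kawakami and Totaro found such an endomorphism on a threefold violating Bott vanishing \cite[Proposition 5.1]{KT}. Their idea of perturbing Frobenius also works in Picard rank $1$.

\begin{example}
The quintic del Pezzo surface with an $A_4$ singularity is
\[ S(A_4)=\{x^3+y^2+tz=0\}\subset\P(1,2,3,5), \]
in coordinates $t,x,y,z$. In characteristic zero it has no endomorphism of degree $>1$ \cite{Joshi}. In characteristic $p$, the substitution
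\[ t\mapsto t^p,\qquad x\mapsto x^p+xt^{2p-2},\qquad y\mapsto y^p+yt^{3p-3} \]
sends $x^3+y^2$ to a multiple of $t^p$. This determines the image of $z$ and gives a separable endomorphism of degree $p^2$. On the open set $\{t\neq0\}=\Ga^2$ it is an \'etale group homomorphism.
\end{example}

The purpose of this article is to solve the separable problem for all Gorenstein del Pezzo surfaces, with no condition on the Picard rank or on the degree of the map. The additive group turns out to account for everything new. By a \textit{toric quotient} we mean the quotient of a projective toric surface by a finite group, of order invertible in $k$, that preserves the open torus and acts freely in codimension one.

\begin{theorem}\label{main}
Let $X$ be a Gorenstein del Pezzo surface over an algebraically closed field of characteristic $p\geq7$. The following are equivalent.
\begin{enumerate}
\item $X$ has a separable int-amplified endomorphism.
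\item $X\cong Z/G$, where $Z$ is a normal projective equivariant compactification of $\Gm^2$ or $\Ga^2$, and $G$ is a finite group of order prime to $p$ that preserves the open orbit and acts freely in codimension one.
\item $X$ is a toric quotient or one of the following seven surfaces.
\end{enumerate}
\[
\begin{array}{l|ccccccc}
\text{\rm singularities} & A_1\ (\text{\rm three lines}) & A_2 & A_3 & A_4 & D_5 & A_1+A_5 & A_2+A_5\\ \hline
\text{\rm degree} & 6&6&5&5&4&3&2\\
\text{\rm Picard rank} & 3&2&2&1&1&1&1
\end{array}
\]
Each of the seven has a separable int-amplified endomorphism of degree $p^2$, and has no int-amplified endomorphism of degree prime to $p$.
\end{theorem}

Reduction modulo $p$ then removes the exception from \cite[Theorem 1.2]{Joshi}.

\begin{corollary}\label{tame}
In characteristic $0$ or $p\geq7$, a Gorenstein del Pezzo surface has an int-amplified endomorphism of degree invertible in $k$ if and only if it is a toric quotient. Moreover, $S'(E_8)$ has no separable endomorphism of degree $>1$, and there is no separable surjective morphism $\P^2\to S'(E_8)$.
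\end{corollary}

The last assertion settles the case left open by Gurjar, Pradeep and Zhang \cite{GPZ}.

We first construct the endomorphisms. For the converse, we pass to a cover with torsion-free class group, where totally invariant curves eliminate most surfaces. The hardest cases, among them the rank $1$ surfaces of types $E_6$, $E_7$ and $E_8$, need a replacement for Bott vanishing. We show that a separable endomorphism forces the Frobenius pullbacks of the tangent sheaf to have many sections after an arbitrarily small twist (Proposition \ref{obstruction}). As in \cite{KT}, the proof pushes forward along a high iterate, but it does not use a trace map. We then bound these sections by degenerating to a trinomial hypersurface and applying the Mason--Stothers inequality.

Unless we say otherwise, $k$ has characteristic $p\geq7$.

\section{Preliminaries}

A \textit{Gorenstein del Pezzo surface} is a normal projective surface $X$ with Du Val singularities and $-K_X$ ample. We write $d=K_X^2$ for its degree, $\rho$ for its Picard rank, $X^0$ for its smooth locus and $\tX$ for its minimal resolution. If $\Lambda\subset\Pic\tX$ is the lattice spanned by the $(-2)$-curves, then $\Cl X=\Pic\tX/\Lambda$. We recall some standard facts \cite{Demazure}, \cite[Chapter 8]{Dolgachev}.

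A \textit{negative curve} is an integral curve $C\subset X$ with $C^2<0$. Its strict transform is a $(-1)$-curve, and its full preimage in $\tX$ is a chain of type $(-1,-2,\dots,-2)$. Thus $C$ is a smooth rational curve with $-K_X\cdot C=1$. It contracts to a smooth point of a Gorenstein del Pezzo surface $X'$, and $\Cl X=\Cl X'\oplus\Z C$. The cone of curves of $X$ is polyhedral. If $\rho\geq3$ it is spanned by negative curves. If $\rho=2$, each extremal ray is spanned by a negative curve or by the fiber $F$ of a fibration $X\to\P^1$. A general fiber of any fibration is a smooth rational curve, so $-K_X\cdot F=2$.

For $d\leq6$, the lattice $\Pic\tX$ has the usual basis $h,e_1,\dots,e_{9-d}$, with simple roots
\[ \alpha_0=h-e_1-e_2-e_3,\qquad \alpha_i=e_i-e_{i+1} \]
and Weyl group $W$. A class orthogonal to $\Lambda$ defines a birational morphism $X\to\P^2$ if it is $W$-conjugate to $h$, and a fibration if it is conjugate to $h-e_1$. If it is conjugate to $e_1$, it is the class of a negative curve on $X$. When $\Cl X$ is torsion-free, $\Lambda$ is primitive. After changing the basis by an element of $W$, it is then spanned by a set $J$ of simple roots.

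We use the following part of the classification of Martin and Stadlmayr, with their labels.

\begin{theorem}[{\cite[Main Theorem]{MS}}]\label{tables}
In characteristic $\neq2,3$, consider the Gorenstein del Pezzo surfaces $X$ with $H^0(\tX,T_{\tX})\neq0$.
\begin{enumerate}
\item Exactly six of degree $\geq5$ are not toric: the sextics \textup{6C} ($A_1$, three lines) and \textup{6E} ($A_2$), and the quintics \textup{5A, 5C, 5E, 5F} ($A_1$, $A_2$, $A_3$, $A_4$).
\item There is exactly one of each of the following types: $A_2+2A_1$ (which is toric), $A_3+A_1$ and $D_5$ in degree $4$; $2A_2+A_1$, $A_4+A_1$, $A_5$, $D_5$ and $E_6$ in degree $3$; and $E_7$ in degree $2$.
\item The non-toric ones with a two-dimensional unipotent group of automorphisms are \textup{6C, 6E, 5E, 5F} and the quartic \textup{4L} of type $D_5$.
\end{enumerate}
\end{theorem}

\begin{lemma}\label{fields}
If $\Cl X$ is torsion-free and $\rk\Lambda>10-2d$, then $H^0(\tX,T_{\tX})\neq0$.
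\end{lemma}
\begin{proof}
Let $E$ be the sum of the $(-2)$-curves. Their classes are independent in $H^1(\Omega_{\tX})=\Pic\tX\otimes k$, so $H^0(\Omega_{\tX}(\log E))=0$. Since $-K_{\tX}$ is effective, Serre duality gives $H^2(T_{\tX}(-\log E))=0$. Hence $h^0(T_{\tX})\geq\chi(T_{\tX}(-\log E))=2d-10+\rk\Lambda$.
\end{proof}

For $1\leq d\leq5$, put
\[ S_d=\{x^3+y^2+t^{6-d}z=0\}\subset\P(1,2,3,d), \]
in coordinates $t,x,y,z$. This is a Gorenstein del Pezzo surface of rank $1$ and degree $d$, with $-K=\cO(d)$. Its only singular point is $(0:0:0:1)$, of type $E_8,E_7,E_6,D_5,A_4$ for $d=1,\dots,5$. There is just one other surface of type $E_8$ \cite[Theorem B.6]{Lacini}, namely
\[ S'(E_8)=\{x^3+y^2+t^5z+t^4x=0\}\subset\P(1,2,3,1). \]

Finally, we need the Mason--Stothers inequality in characteristic $p$. The following form of it underlies Han's theorem on syzygy gaps; see \cite{Monsky}.

\begin{lemma}\label{mason}
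Let $P_1,P_2,P_3$ be pairwise non-proportional binary forms of degree $n$ with sum zero. Let $r$ be the inseparable degree of $P_1/P_2\colon\P^1\to\P^1$. Suppose $P_i$ vanishes to order at least $a_i\in\mathbb{R}$ at $o_i$, where $o_1,o_2,o_3\in\P^1$ are distinct. Then
\[ a_1+a_2+a_3-2n\leq r-\sum_i\dist(a_i,r\Z). \]
\end{lemma}
\begin{proof}
Write $P_i=GQ_i^r$, where the $Q_i$ are coprime forms of degree $n'$ with sum zero and $Q_1/Q_2$ is separable. Let $b_i=\ord_{o_i}Q_i$. Riemann--Hurwitz gives $\sum(b_i-1)\leq2n'-2$, and $\deg G\geq\sum\max(0,a_i-rb_i)$. Therefore
\[ 2n=2\deg G+2rn'\geq\sum(a_i-rb_i)+\sum|a_i-rb_i|+r\Big(\sum b_i-1\Big).\qedhere \]
\end{proof}

\section{Quotients of toric and additive surfaces}

We begin with the toric case; compare \cite[Lemma 2.6]{Nakayama20}.

\begin{proposition}\label{toric}
In any characteristic, a toric quotient has an int-amplified endomorphism of degree invertible in $k$. Moreover, let $Z$ be a toric Gorenstein del Pezzo surface and let $G\subset\Aut Z$ have order at most $9$ and invertible in $k$. Then $G$ preserves the open orbit of some two-dimensional torus in $\Aut Z$.
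\end{proposition}
\begin{proof}
Suppose $G$ has order $n$ and preserves the open torus $T$. It acts on $T$ by group automorphisms followed by translations. The translations define a class in $H^1(G,T)$, which is killed by $n$. After moving the origin, they therefore lie in $T[n]$. For any $m>1$ that is invertible in $k$ and congruent to $1$ modulo $n$, the $m$-th power map commutes with $G$ and descends to the quotient.

Groups of order at most $9$ are supersolvable. By the Borel--Serre theorem \cite[II.5.16]{SS}, $G$ normalizes a maximal torus of the semisimple quotient of $\Aut^0(Z)_{\mathrm{red}}$. The preimage of this torus is a $G$-stable group $T\ltimes U$, with $T$ a two-dimensional torus and $U$ unipotent. Take $l$ large and invertible in $k$. The Schur--Zassenhaus argument, applied to $(T[l]\ltimes U)\rtimes G$, shows that $G$ normalizes a $U$-conjugate of $T[l]$. It then normalizes the centralizer of this conjugate in $T\ltimes U$, which is a conjugate of $T$.
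\end{proof}

Now consider the following five compactifications of $\A^2$.
\begin{itemize}
\item $Z_1$ is the closure of $\{u_1+u_2+u_3=0\}$ in $(\P^1)^3$.
\item $Z_2$ is the closure of $\{y+y'=x^2\}$ in $\P^2\times\P^2$, embedded by $((1:x:y),(1:x:y'))$.
\item $Z_3$ is the closure of $\{y=x^2+w\}$ in $\P^2\times\P^1$, embedded by $((1:x:y),w)$.
\item $Z_4=S_5$ and $Z_5=S_4$.
\end{itemize}
The first three are complete intersections, of multidegrees $(1,1,1)$, $(1,1)\cap(1,1)$ and $(2,1)$. By adjunction they are del Pezzo surfaces of degrees $6$, $6$ and $5$. Each has one singular point, with respective local equations
\[ v_1v_2+v_2v_3+v_3v_1=0,\qquad t(x+x')=x^2x',\qquad s(t-x^2)=t^2, \]
of types $A_1$, $A_2$ and $A_3$. Translations in the coordinates $(u_1,u_2)$, $(x,y-y')$ and $(x,w)$ extend to $Z_1$, $Z_2$ and $Z_3$. Translations in $(x/t^2,y/t^3)$ extend to $Z_4$ and $Z_5$. So $Z_1,\dots,Z_5$ are equivariant compactifications of $\Ga^2$, and they are the five surfaces of Theorem \ref{tables}(3). In characteristic zero these compactifications were classified by Derenthal and Loughran \cite{DL}.

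\begin{proposition}\label{additive}
Each $Z_i$ has a separable int-amplified endomorphism of degree $p^2$.
\end{proposition}
\begin{proof}
On $Z_1$, take $u_i\mapsto u_i^p+u_i$. On $Z_2$, take
\[ x\mapsto x^p+x,\qquad y\mapsto y^p+(2x^{p-1}+1)y,\qquad y'\mapsto y'^p+(2x^{p-1}+1)y'. \]
On $Z_3$, take $x\mapsto x^p+x$ and $w\mapsto w^p-2(-w)^{(p+1)/2}$, so that
\[ y\mapsto y^p+x^2+2\big(x^{p+1}-(x^2-y)^{(p+1)/2}\big). \]
The last polynomial has degree $p$ and leading form $y^p+x^{p-1}y$. In all three cases the formulas preserve the defining equation. They also define an endomorphism of each factor of the ambient space which pulls $\cO(1)$ back to $\cO(p)$.

On $S_d$ for $d=4,5$, put $e=6-d$ and
\[ P=x^p+xt^{2p-2},\qquad Q=y^p+\tfrac32(-x)^{(p-1)/2}\,y\,t^{2p-2}. \]
Then
\[ P^3+Q^2\equiv(x^3+y^2)^p+3(-x)^{(p-1)/2}\,t^{2p-2}\big(y^{p+1}-(-x^3)^{(p+1)/2}\big)\pmod{t^{4p-4}}. \]
The last factor is divisible by $x^3+y^2=-t^ez$. As $e\leq2$, it follows that $P^3+Q^2=-t^{ep}N$ with $N\equiv z^p$ modulo $(t,x)$. The forms $t^p,P,Q,N$ have no common zero on $S_d$, so they define an endomorphism pulling $\cO(1)$ back to $\cO(p)$.

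In the translation coordinates, all five maps have triangular Jacobian matrices with nonzero diagonal entries. So they are separable.
\end{proof}

\begin{proposition}\label{quotients}
Let $G\neq1$ be a group of order prime to $p$ acting on $Z_i$ freely in codimension one, with Gorenstein quotient. Then $Z_i/G$ is one of the two rank $1$ surfaces
\[ Z_1/(\Z/3)=S(A_2+A_5),\qquad Z_2/(\Z/2)=S(A_1+A_5). \]
Both occur, and the endomorphisms of Proposition \ref{additive} descend to them.
\end{proposition}
\begin{proof}
The quotient is a Gorenstein del Pezzo surface of degree $K_{Z_i}^2/|G|$. The group $G$ fixes the singular point, whose local fundamental group we denote by $\Gamma$. The image of this point corresponds to a finite subgroup of $\mathrm{SL}_2$ that is an extension of $G$ by $\Gamma$. For $Z_3$ and $Z_4$ we would have $|G|=5$ and a point of type $A_{19}$ or $A_{24}$. For $Z_5$, a subgroup of order $2$ would give a $D_8$ point on a surface of degree $2$. All of these contradict $\rk\Lambda\leq9-d$.

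Automorphisms of $Z_1$ and $Z_2$ preserve $\A^2$, which is the complement of the lines. Those of $Z_1$ permute the three projections, so they have the form $u_i\mapsto\lambda u_{\sigma(i)}+b_i$. Those of $Z_2$ permute the two projections. In terms of $v=y-y'$, they are the maps $(x,v)\mapsto(\lambda x+b_1,\pm\lambda^2v+b_2x+b_3)$. Since $p\nmid|G|$, we may conjugate $G$ so that all $b_i$ vanish.

The quotient is Gorenstein, so $G$ acts trivially on the fibers of $\omega^{-1}$ at the origin and at the singular point. Let $\vartheta$ be the translation-invariant bivector field. The first fiber is generated by $\vartheta$, and the second by $u_1u_2u_3\vartheta$ or $yy'\vartheta$. On $Z_1$ this gives $\lambda^2\operatorname{sgn}\sigma=\lambda^3=1$, so $G$ is the group of cyclic permutations of the $u_i$. On $Z_2$ it gives $\pm\lambda^3=\lambda^4=1$, so $G$ is generated by $(x,y,y')\mapsto(-x,y',y)$.

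Each of these two groups fixes only the origin and the singular point, which gives the stated singularities. Each commutes with the endomorphism constructed above.
\end{proof}

\begin{proposition}\label{bott}
No $Z_i$ has an int-amplified endomorphism of degree prime to $p$.
\end{proposition}
\begin{proof}
Following the method of \cite{Joshi}, we show that $\chi(\Omega^{[1]}(D))=-1$ for an ample Weil divisor $D$. Then $H^1(\Omega^{[1]}(D))\neq0$, whereas such an endomorphism would force this group to vanish \cite[Theorem C]{KT}.

Let $D$ be the reduced complement of $\A^2$. The same equations define $(Z_i,D)$ over the Witt vectors of $k$. This model is \'etale locally the quotient of a smooth scheme by a group of order prime to $p$. Taking invariants under such a group commutes with base change, so we may compute $\chi$ in characteristic zero. As $D$ is not Cartier at the singular point, the Riemann--Roch formulas of Blache and Langer, recalled in \cite[Section 5]{Joshi}, reduce to
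\[ \chi(\Omega^{[1]}(D))=1-\rho+D^2+2a(D). \]
Here $a(D)$ is the local correction term for $\cO(D)$. The number $-2a(D)$ is the least squared length of a weight representing the local class of $D$.

On the resolution, the components of $D$ are disjoint $(-1)$-curves. For $Z_1$ and $Z_2$ they all meet the same $(-2)$-curve. For $Z_3$, one meets the middle of the chain and the other meets an end. For $Z_4$ and $Z_5$ we have $\cO(D)=\cO(1)$. We obtain
\[
\begin{array}{c|ccccc}
 & Z_1&Z_2&Z_3&Z_4&Z_5\\ \hline
\rho & 3&2&2&1&1\\
D^2 & 3/2&2/3&3/4&1/5&1/4\\
-2a(D) & 1/2&2/3&3/4&6/5&5/4
\end{array}
\]
and $\chi=-1$ in each case. Finally, $D$ has positive degree on each of its components and meets every other curve, so it is ample.
\end{proof}

\section{Lifting and descending endomorphisms}

The next proposition replaces the quasi-universal cover used in \cite{Joshi}. It also holds in characteristic zero.

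\begin{proposition}\label{lifting}
Let $X$ be a Gorenstein del Pezzo surface. Then $X=\hX/G$, where $\hX$ is a Gorenstein del Pezzo surface with torsion-free class group, and $G$ acts freely in codimension one and has order at most $9$ and invertible in $k$. Every separable int-amplified endomorphism of $X$ lifts to one of $\hX$ of the same degree.
\end{proposition}
\begin{proof}
Let $M$ be the torsion subgroup of $\Cl X$. Then $|M|^2$ divides the discriminant of $\Lambda$, a root lattice of rank at most $8$. So $|M|$ has no prime factor $\geq7$. Let $\pi\colon X_1\to X$ be the associated abelian cover of degree $|M|$, which is \'etale over $X^0$. It is tame, so $X_1$ is klt and Gorenstein. Thus $X_1$ is a Gorenstein del Pezzo surface of degree $|M|d$.

For any finite surjection $f\colon X\to X$ we have $\pi^*f^*M\subset\pi^*M=0$. By Kummer theory, the pullback of $\pi$ along $f\pi$ is a trivial cover away from finitely many points. Since $X_1$ is normal and $\pi$ is finite, $f$ lifts to $X_1$. The lift has the same degree as $f$, and it is separable and int-amplified if $f$ is.

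Now repeat the construction. The degree is bounded by $9$, so we reach a surface $\hX$ with torsion-free class group. Automorphisms lift at each step, so $\hX\to X$ is Galois.
\end{proof}

In the rest of this section, $f$ is a separable int-amplified endomorphism of a Gorenstein del Pezzo surface $X$, with ramification divisor $R_f\sim K_X-f^*K_X$. An integral curve $C$ is \textit{totally invariant} if $f^{-1}(C)=C$. In that case $f^*C=aC$ with $a>1$. Differentiating a local equation shows that $R_f\geq(a-1)C$, and that $R_f\geq aC$ if $p\mid a$. The following lemma is standard; compare \cite{Nakayama10}.

\begin{lemma}\label{invariant}
After replacing $f$ by an iterate, the following hold.
\begin{enumerate}
\item Every negative curve is totally invariant, and $f$ descends to its contraction. It also descends to the base of every fibration. The induced maps are separable and int-amplified.
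\item If $\rho=1$ or $X$ has a negative curve, then $f^*$ acts on $N^1(X)$ as an integer $a$, and $\deg f=a^2$.
\item There are at most $d$ negative curves. If there are exactly $d$, then their sum is numerically equivalent to $-K_X$, and $p\nmid a$.
\end{enumerate}
\end{lemma}
\begin{proof}
The map $f^*$ is an automorphism of the effective cone and of the nef cone. So an iterate fixes all their extremal rays. A negative curve is the only curve on its ray, and a fiber spans an extremal ray of the nef cone. This gives (1).

If $C$ is negative and $f^*C=aC$, then squaring gives $\deg f=a^2$. For $\rho\geq3$ the negative curves span $N^1(X)$. For $\rho=2$ the two eigenvalues are positive and have product $\deg f$. This gives (2), the case $\rho=1$ being clear.

If $D\neq0$ is the sum of the negative curves, then $R_f-(a-1)D\equiv(a-1)(-K_X-D)$ is effective. Intersecting with $-K_X$ gives (3).
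\end{proof}

From now on we assume that $f$ is such an iterate.

\begin{lemma}\label{vertical}
Let $\pi_1,\pi_2$ be two fibrations such that $\pi=(\pi_1,\pi_2)\colon X\to\P^1\times\P^1$ is dominant and separable. Call a curve vertical if it lies in a fiber of $\pi_1$ or $\pi_2$. Then all totally invariant curves and all components of the ramification divisor $R_\pi$ are vertical.
\end{lemma}
\begin{proof}
We have $\pi f=g\pi$ with $g=g_1\times g_2$, so $R_f+f^*R_\pi=R_\pi+\pi^*R_g$. The last term is vertical, and a curve is vertical exactly when its image under $f$ is. Hence the non-vertical parts satisfy $R_f'+f^*R_\pi'=R_\pi'$. The classes $(f^n)^*R'_\pi$ are therefore bounded. As $f$ is int-amplified, $R'_\pi=0$, and then $R'_f=0$.
\end{proof}

\begin{corollary}\label{conic}
If $X=\P^2$, then no smooth conic is totally invariant.
\end{corollary}
\begin{proof}
Otherwise we can scale $f$ so that the equation of the conic satisfies $f^*Q=Q^a$. Then $w\mapsto w^a$ lifts $f$ to the quadric $\{w^2=Q\}\cong\P^1\times\P^1$. The curve $\{w=0\}$ is totally invariant and not vertical.
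\end{proof}

\begin{corollary}\label{twofibrations}
Suppose $\Cl X$ is torsion-free and $X$ has two fibrations whose fibers satisfy $F_1+F_2\in\mathbb{Q}K_X$. Then $X\cong\P^1\times\P^1$. This applies in particular if $\rho=2$ and $X$ has no negative curve.
\end{corollary}
\begin{proof}
Let $n=F_1\cdot F_2$. Then $-K_X\equiv\frac2n(F_1+F_2)$ and $d=8/n$. So $\pi$ is finite of degree $n\in\{1,2,4,8\}$, and $R_\pi\equiv(2-\frac2n)(F_1+F_2)$.

A component of a fiber has multiplicity $m\leq2$, and it maps onto its image with degree $n$ or $n/2$. Its coefficient in $R_\pi$ is thus $m-1$, and $m=2$ occurs only in a double fiber. Two double fibers of one fibration would give $2$-torsion in $\Cl X$. By Lemma \ref{vertical} we get $2-\frac2n\leq\frac12$, so $n=1$.
\end{proof}

\begin{lemma}\label{anticanonical}
Suppose $\Cl X\cong\Z$ and $p\nmid\deg f$. Then no integral rational curve $C\in|-K_X|$ contained in $X^0$ is totally invariant.
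\end{lemma}
\begin{proof}
Suppose $f^*C=aC$. Then $R_f=(a-1)C$, so a $2$-form $\omega$ with divisor $-C$ satisfies $f^*\omega\in k^*\omega$. Let $\nu\colon\P^1\to C$ be the normalization, and let $g$ be the induced map of $\P^1$, of degree $a$. The curve $C$ has one cusp or one node.

In the cuspidal case, the residue of $\omega$ is $du$ for a coordinate $u$ whose pole lies over the cusp. Taking residues gives $g(u)=cu+g_0(u)^p$ with $c\in k^*$. Since $p\nmid\deg g$, the function $g$ has a simple pole at $\infty$. So $f$ induces an automorphism of the completed local ring of $C$ at the cusp. This ring has embedding dimension $2$, so $f$ is \'etale there. This contradicts $C\leq R_f$.

In the nodal case, let $\cE=\Omega^{[1]}_X(\log C)$. It has trivial determinant, and $df$ identifies its reflexive pullback with $\cE$. Any rank one subsheaf of $\cE$ therefore has degree $\leq0$, since otherwise its iterated pullbacks would be subsheaves of unbounded degree.

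By the trace map, $\mathcal{E}nd(\cE)(-C)$ is a direct summand of $f^n_*(\mathcal{E}nd(\cE)(-a^nC))$. For large $n$ the latter has no $H^1$, by the Enriques--Severi--Zariski lemma. So every endomorphism of $\cE|_C$ extends to $\cE$. The residue sequence exhibits $\nu^*\cE$ as an extension of $\cO_{\P^1}$ by $\Omega_{\P^1}(0+\infty)\cong\cO_{\P^1}$. Thus $\cE|_C$ is obtained from a trivial bundle by gluing two fibers with a $2\times2$ matrix. The centralizer of this matrix contains a non-scalar element, so $\cE$ has a non-scalar endomorphism. Subtracting an eigenvalue, we get one of rank $1$. Its image is both a subsheaf and a quotient of the self-dual sheaf $\cE$, so it has degree zero. Its reflexive hull is then $\cO_X$, and we obtain a nonzero $s\in H^0(X,\cE)$.

The residue of $s$ along $C$ is a constant. If it is zero, then $s$ is a regular $1$-form near $C$ and pulls back to zero on $\P^1$. So $s$ vanishes along $C$ as a section of $\cE$, giving a subsheaf $\cO(C)\subset\cE$ of positive degree. If the residue is nonzero, then the class of $C$ in $H^1(X^0,\Omega)$ vanishes. Pulling back by $\nu$ gives $d=C^2=0$ in $k$. This forces $d=7$, but there is no surface of rank $1$ and degree $7$.
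\end{proof}

\begin{proposition}\label{lowdegree}
If $\Cl X$ is torsion-free and $d\leq3$, then either $\rho=1$, or $\rho=2$ and $d=3$.
\end{proposition}
\begin{proof}
If $\rho\geq3$, there are at least $\rho$ negative curves, so $\rho=d=3$ by Lemma \ref{invariant}. If $\rho=2$ and $d\leq2$, there is a negative curve by Corollary \ref{twofibrations}. The Geiser or Bertini involution has a quotient of rank $1$, so it exchanges the two extremal rays. Hence there are two negative curves and $d=2$.

In both cases the sum $D$ of the negative curves has exactly $\rho=d$ components, $D\sim-K_X$, and $p\nmid\deg f$. Contract negative curves until none remain. The image $D'\subset X'$ is a reduced anticanonical divisor with $\rho(X')$ components, each totally invariant. If $\rho(X')=2$, then $X'=\P^1\times\P^1$ by Corollary \ref{twofibrations}. A reduced $(2,2)$-curve with two components is not vertical, which contradicts Lemma \ref{vertical}.

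So $\rho(X')=1$. The surface $X'$ is smooth at the images of the contracted curves. At its other points, $D'$ is a smooth Cartier divisor. Hence $D'$ lies in the smooth locus of $X'$, which contradicts Lemma \ref{anticanonical}.
\end{proof}

One quartic surface needs a separate argument.

\begin{proposition}\label{quartic}
The quartic del Pezzo surface of type $A_3+A_1$ has no separable int-amplified endomorphism.
\end{proposition}
\begin{proof}
Regard $\P(1,1,2)$ as a compactification of $\A^2/\pm1$ by a curve $C_1$. Let $x,y$ be coordinates on $\A^2$, and put $y'=y-x^3$. At $o=(0:1:0)\in C_1$, the functions $x/y$ and $y'/y^3$ are local coordinates. Let $X$ be the blowup with weights $(1,4)$ in these coordinates, with exceptional curve $C_2$. Then
\[ C_1^2=C_2^2=-\tfrac14,\qquad C_1\cdot C_2=\tfrac34,\qquad -K_X\sim2(C_1+C_2). \]
By Theorem \ref{tables} and Lemma \ref{fields}, $X$ is the surface in question. The orders of pole along $C_1$ and $C_2$ are half the total degrees in $(x,y)$ and in $(x,y')$. The involution $(x,y)\mapsto(-x,y')$ of $X$ exchanges the two curves.

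Suppose $f$ exists, so that $f^*C_i=aC_i$. On $\A^2/\pm1$ it lifts to a polynomial map $(P,Q)$ of $\A^2$. Put $Q'=Q-P^3$. Then $Q$ has degree $a$ in $(x,y)$, and $Q'$ has degree $a$ in $(x,y')$. Since $f$ descends to an endomorphism of $\P(1,1,2)$ fixing $o$, the coefficient $c$ of $y^a$ in $Q$ is nonzero. By symmetry, so is the coefficient $c'$ of $y'^a$ in $Q'$.

Give $x$ weight $1$ and $y,y'$ weight $3$. The top-weight part of $P^3=Q-Q'$ is $cy^a-c'y'^a$, so this polynomial is a cube. It is a product of distinct linear forms in $y,y'$, raised to a power of $p$. Each linear form is irreducible in $k[x,y]$ unless it is proportional to $y-y'=x^3$. Hence $a$ is a power of $p$, and the top part of $P$ is $\gamma x^a$ with $\gamma\in k^*$.

By separability, $P\neq\gamma x^a$. Let $\xi$ be the top part of $P-\gamma x^a$, of weight $m<a$. In weight $2a+m$ we find
\[ 3\gamma^2x^{2a}\xi=\eta-\eta', \]
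where $\eta,\eta'$ are the corresponding parts of $Q,Q'$. The degree conditions show that $\ord_y\eta$ and $\ord_{y'}\eta'$ are at least $(a+m)/2$. After division by $1$, $x$ or $x^2$, the three terms become binary forms in $y,y'$ of degree $n\leq(2a+m)/3<a$. The first vanishes to order at least $(2a-2)/3$ at $y=y'$.

Since $(2a-2)/3+(a+m)/2>n$, the three forms are nonzero and pairwise non-proportional. In Lemma \ref{mason} we have $r\leq n<a$, so $r\leq a/7$. The lemma gives $(a+m-2)/3\leq a/7$, which is false because $a\geq7$.
\end{proof}

\section{Frobenius pullbacks of the tangent sheaf}

For a power $q$ of $p$, let $F_q$ be the corresponding iterate of the absolute Frobenius morphism. For a Gorenstein del Pezzo surface $X$, put
\[ N_X(q,m)=h^0\big(X^0,F_q^*T\otimes\omega^{-m}\big), \]
where $T$ and $\omega$ are the tangent and canonical bundles of $X^0$. This number does not change if we remove finitely many more points.

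\begin{definition}
We say that $X$ has \textit{few Frobenius vector fields} if there is an $\varepsilon>0$ such that
\[ N_X(q,m)\leq2h^0(X,-mK_X)=dm(m+1)+2 \]
for all large $q$ and all $0\leq m\leq\varepsilon q$.
\end{definition}

\begin{proposition}\label{obstruction}
If $X$ has few Frobenius vector fields, then it has no separable endomorphism $f$ with $f^*K_X\sim aK_X$ for an integer $a>1$.
\end{proposition}
\begin{proof}
We first show that large twists have many sections. On a suitable blowup of $\tX$, the pullback of $T_{\tX}$ is an extension of two line bundles $L_1,L_2$. Let $H$ be the pullback of $-K_X$, so that $(L_1+L_2)\cdot H=d$. For a large integer $s$, we have $H^2(q(L_i+sH))=0$ for all $q$, by Serre duality and the nefness of $H$. Riemann--Roch then gives
\[ N_X(q,sq)\geq\Big(ds^2+ds+\tfrac12(L_1^2+L_2^2)\Big)q^2-O(q). \]
So we can fix $s$ such that
\begin{equation}\label{lower}
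N_X(q,sq)\geq(ds^2+1)q^2\quad\text{for all large }q.
\end{equation}

Suppose $f$ exists. Fix an iterate $g=f^n$ such that $b=a^n$ satisfies $s/b<\varepsilon$. The sheaves $g_*\omega_X^{-j}$, for $0\leq j<b$, are torsion-free of rank $b^2$. Choose $c\geq0$ such that each of them embeds in $(\omega_X^{-c})^{\oplus b^2}$. Note that $c$ does not depend on $q$.

Let $V=X^0\setminus g(\Sing X)$. Since $g$ is separable, $dg\colon T\to g^*T$ is generically an isomorphism on $g^{-1}(V)$. As $g$ commutes with $F_q$, we get an injection $F_q^*T\to g^*F_q^*T$. Write $sq=bm+j$ with $0\leq j<b$. By the projection formula,
\begin{align*}
N_X(q,sq)&\leq h^0\big(g^{-1}(V),\,g^*(F_q^*T\otimes\omega^{-m})\otimes\omega^{-j}\big)\\
&=h^0\big(V,\,F_q^*T\otimes\omega^{-m}\otimes g_*\omega^{-j}\big)\leq b^2N_X(q,m+c).
\end{align*}
For large $q$ we have $m+c\leq\varepsilon q$. So the right side is at most $ds^2q^2+O(q)$, contradicting \eqref{lower}.
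\end{proof}

The hypothesis can be checked on a degeneration, whether or not an endomorphism extends to it.

\begin{lemma}\label{degeneration}
Let $\mathcal{X}\to\A^1$ be a flat projective family of Gorenstein del Pezzo surfaces which is isomorphic to $X\times\Gm$ over $\Gm$. If the special fiber $X_0$ has few Frobenius vector fields, then so does $X$.
\end{lemma}
\begin{proof}
Let $\lambda$ be the coordinate on $\A^1$, and let $\mathcal{U}$ be the smooth locus of the family. Put $M=H^0(\mathcal{U},F_q^*T_{\mathcal{U}/\A^1}\otimes\omega_{\mathcal{U}/\A^1}^{-m})$. Since $\mathcal{X}$ is normal and $\mathcal{X}\setminus\mathcal{U}$ has codimension at least $2$, this is a finitely generated torsion-free $k[\lambda]$-module. Its rank is $N_X(q,m)$, and $M/\lambda M$ injects into the corresponding space of sections on $X_0$. So $N_X(q,m)\leq N_{X_0}(q,m)$. The two surfaces have the same degree.
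\end{proof}

\begin{proposition}\label{trinomial}
The surfaces $S_1$, $S_2$ and $S_3$ have few Frobenius vector fields.
\end{proposition}
\begin{proof}
Let $d\leq3$ and $e=6-d$. Put $A=x^3$, $B=y^2$, $C=t^ez$ and $R=k[t,x,y,z]/(A+B+C)$. The elements $t,x,y,z$ generate four distinct prime ideals of $R$. It suffices to prove that
\[ h^0(S_d^0,F_q^*T\otimes\cO(m))\leq2\dim R_m\qquad\text{for $q$ large and }0\leq m\leq q/100. \]

\textit{Step 1: translation into syzygies.} On $S_d^0$ there is an Euler sequence $0\to\cO\to\mathcal{T}\to T\to0$. Here $\mathcal{T}$ is the kernel of the Jacobian map $\cO(1)\oplus\cO(2)\oplus\cO(3)\oplus\cO(d)\to\cO(6)$. The sequence splits where $z\neq0$. So after applying $F_q^*$ and twisting, it remains exact under pushforward to $S_d$. Since $H^1(S_d,\cO(m))=0$, every section of $F_q^*T\otimes\cO(m)$ comes from a vector
\[ (\tau,\xi,\eta,\zeta)\in R_{q+m}\oplus R_{2q+m}\oplus R_{3q+m}\oplus R_{dq+m} \]
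satisfying
\begin{equation}\label{syzygy}
3x^{2q}\xi+2y^q\eta+\big(et^{(e-1)q}z^q\tau+t^{eq}\zeta\big)=0.
\end{equation}
For $m=0$ there are the solutions
\[ \theta_1=(t^q,0,0,-ez^q),\qquad\theta_2=(0,2x^q,3y^q,6z^q),\qquad\theta_3=(0,0,t^{3q},-2y^q), \]
the last only when $d=3$. The Euler vector is $\theta_1+\theta_2$. So it is enough to show that every solution of \eqref{syzygy} is a combination of the $\theta_i$ with coefficients in $R_m$. A solution with $\xi=\eta=0$ satisfies $ez^q\tau=-t^q\zeta$, so it is a multiple of $\theta_1$. We reduce to this case.

\textit{Step 2: binary forms.} Give $R$ the finest grading in which the variables are homogeneous. Its homogeneous elements have the form $MP(A,B)$, where $P$ is a binary form and
\[ M=x^iy^jt^uz^v,\qquad i\leq2,\quad j\leq1,\quad\text{and either }u<e\text{ or }v=0. \]
The monomial $M$ is determined by the degree. We may assume that our solution is homogeneous. The three summands of \eqref{syzygy} are then $MP_1,MP_2,MP_3$, where the $P_i$ are forms of a common degree $n$ with sum zero. Comparing degrees gives
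\begin{equation}\label{degree}
n\leq q+\tfrac16(m-u-dv).
\end{equation}
Comparing orders along $x$ and $y$ gives
\[ \ord_AP_1\geq a_1:=\tfrac23q-1,\qquad\ord_BP_2\geq a_2:=\tfrac12q-1. \]
Similarly, the $\tau$-term and the $\zeta$-term of $P_3$ have orders along $C$ at least
\[ c_\tau=\max\Big(q-v,\ q-\frac{q+u}{e}\Big)\qquad\text{and}\qquad c_\zeta=q-\frac ue. \]
So $\ord_CP_3\geq a_3:=\min(c_\tau,c_\zeta)$.

\textit{Step 3: $P_1$ and $P_2$ are both nonzero.} By \eqref{degree}, $a_1+a_2>n$. So $P_1$ and $P_2$ are not proportional, and Lemma \ref{mason} applies. Put $\delta=a_1+a_2+a_3-2n$. By \eqref{degree},
\[ \delta\geq a_3+\tfrac13(u+dv)-\tfrac56q-\tfrac13m-2. \]
Since $e\geq3$, we have $c_\zeta+u/3\geq q$. Averaging the two terms in $c_\tau$ with weights $d/3$ and $1-d/3$ gives
\[ c_\tau+\tfrac13(u+dv)\geq q-\frac{3-d}{3e}\,q=\Big(\frac56+\frac d{6e}\Big)q. \]
As $d/(6e)\geq1/30$, we conclude that
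\[ \delta\geq\frac q{30}-\frac m3-2\geq\frac{3q}{100}-2. \]

Let $r$ be the inseparable degree of $P_1/P_2$. If $r<q$, then $2q/3$ and $q/2$ are at distances $r/3$ and $r/2$ from $r\Z$. Lemma \ref{mason} then gives
\[ \delta\leq\frac r6+2\leq\frac q{42}+2, \]
a contradiction for large $q$. So $r\geq q$. Since $n<2q$, we get $r=q$ and $P_i=GQ_i^q$, where the $Q_i$ are linear forms with sum zero.

Now \eqref{degree} gives $\deg G\leq m/6$ and $u+dv\leq m$. The second inequality implies $a_3\geq q-m$. Each $a_i$ thus exceeds $\deg G$, so $(Q_1,Q_2,Q_3)$ is a scalar multiple of $(A,B,C)$. This means that $(\xi,\eta)=w\,(2x^q,3y^q)$ with $w\in R_m$. Subtracting $w\theta_2$ makes $\xi=\eta=0$.

\textit{Step 4: exactly one of $P_1,P_2$ is nonzero.} Call it $P_l$. Since $P_l=-P_3$, we have $n\geq a_l$ and $n\geq a_l+a_3$. If $v>0$, then $u<e$ and $a_3\geq2q/3-1$. This gives $n\geq7q/6-2$, contrary to \eqref{degree}. So $v=0$, $c_\tau=q$ and $a_3=q-u/e$. By \eqref{degree}, the two lower bounds on $n$ become
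\[ u\leq6(q-a_l)+m,\qquad du\geq e(6a_l-m). \]
Eliminating $u$ gives $6a_l\leq dq+m$. Hence $d=3$ and $l=2$, so $\xi=0$. Since $c_\tau=q$, the third summand of \eqref{syzygy} is divisible by $t^{3q}$, and therefore so is $\eta$. Subtracting a multiple of $\theta_3$ makes $\eta=0$.
\end{proof}

\begin{corollary}\label{exceptional}
Suppose $\Cl X$ is torsion-free, and that either $\rho=1$ and $d\leq3$, or $\rho=2$ and $d=3$. Then $X$ has no separable int-amplified endomorphism.
\end{corollary}
\begin{proof}
By Lemma \ref{invariant} and Corollary \ref{twofibrations}, an iterate of such an endomorphism would satisfy $f^*K_X\sim aK_X$. So it suffices to show that $X$ has few Frobenius vector fields.

If $\rho=1$, then $\Lambda=E_{9-d}$, and $X$ is $S_1$, $S_2$, $S_3$ or $S'(E_8)$. The family $x^3+y^2+t^5z+\lambda^4t^4x=0$ is trivial over $\Gm$ and degenerates $S'(E_8)$ to $S_1$. So Proposition \ref{trinomial} and Lemma \ref{degeneration} apply.

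If $\rho=2$, then $J$ omits one simple root of $E_6$. So $X$ has type $2A_2+A_1$, $A_4+A_1$, $A_5$ or $D_5$, and it is determined by its type (Theorem \ref{tables} and Lemma \ref{fields}). We degenerate it to $S_3$ by the classical construction with a cuspidal cubic.

Let $\chi\colon E_6\to k$ be the coefficient of the omitted root. The coefficients of roots have absolute value at most $3$, so $\chi$ kills exactly the roots in $\Lambda$. Choose $b_1,\dots,b_6\in k$ with $\chi(\alpha_0)=-(b_1+b_2+b_3)$ and $\chi(\alpha_i)=b_i-b_{i+1}$ for $i\geq1$. Let $\Gamma\subset\P^2$ be a cuspidal cubic, and identify its smooth locus with $\Ga$, with the flex as origin. Blow up $\P^2\times\A^1$ successively along the sections $\lambda\mapsto\lambda b_i$ of the strict transform of $\Gamma\times\A^1$.

Each fiber contains $\Gamma$ as an irreducible anticanonical curve of square $3$, so it is a weak del Pezzo surface. By Riemann--Roch, a root $\alpha$ is effective up to sign exactly when $\alpha|_\Gamma$ is trivial, that is, when $\lambda\chi(\alpha)=0$. The anticanonical models therefore form a family of cubic surfaces with fiber $X$ for $\lambda\neq0$ and fiber $S_3$ for $\lambda=0$. The action of $\Gm$ on $(\P^2,\Gamma)$ trivializes the family over $\Gm$, so Lemma \ref{degeneration} applies.
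\end{proof}

\section{The classification}

\begin{proposition}\label{classification}
Let $X$ be a Gorenstein del Pezzo surface with torsion-free class group and a separable int-amplified endomorphism. Then $d\geq4$, and $X$ is toric or one of $Z_1,\dots,Z_5$.
\end{proposition}
\begin{proof}
Proposition \ref{lowdegree} and Corollary \ref{exceptional} exclude $d\leq3$. For $d\geq6$, the claim follows from Theorem \ref{tables} and Lemma \ref{fields}.

For $d=5$, the same results leave only the smooth surface and the types $A_1$ and $A_2$. For these we may take $J\subset\{\alpha_0,\alpha_3\}$. Then $h-e_1$ and $h-e_2$ define a birational morphism $X\to\P^1\times\P^1$. The class $h-e_3-e_4$ gives a negative curve that is not vertical. This contradicts Lemma \ref{vertical}.

Let $d=4$. If $\alpha_0\notin J$, then $h$ defines a birational morphism $X\to\P^2$, to which an iterate of $f$ descends. The negative curve of class $2h-e_1-\dots-e_5$ maps to a totally invariant smooth conic, contrary to Corollary \ref{conic}. The longest element of $W$ permutes the simple roots up to sign and exchanges $\alpha_0$ with $-\alpha_4$. So $\alpha_4\notin J$ is impossible as well.

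If $\alpha_1\notin J$, put $F=h-e_1$. If $J=\{\alpha_0,\alpha_1,\alpha_4\}$, put $F=h-e_3$. In both cases $F$ and $-K_X-F$ define fibrations, contrary to Corollary \ref{twofibrations}. The three remaining sets $J$ have types $A_2+2A_1$, $A_3+A_1$ and $D_5$. The first surface is toric, the second is excluded by Proposition \ref{quartic}, and the third is $Z_5$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Putting the results together, we have:
\begin{itemize}
\item (1) implies (2). By Propositions \ref{lifting} and \ref{classification}, $X=\hX/G$ with $\hX$ toric or one of the $Z_i$. By Propositions \ref{toric} and \ref{quotients}, $G$ preserves a suitable open orbit.
\item (2) implies (3). The surface $Z$ is a tame cover of $X$ that is \'etale in codimension one. So it is a Gorenstein del Pezzo surface and $|G|\leq9$. If $Z$ is toric, then $X$ is a toric quotient by Proposition \ref{toric}. Otherwise $Z$ is one of the $Z_i$ by Theorem \ref{tables}(3), and $X$ is one of the seven surfaces by Proposition \ref{quotients}.
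\item (3) implies (1), by Propositions \ref{toric}, \ref{additive} and \ref{quotients}. The last two give endomorphisms of degree $p^2$.
\end{itemize}
For each of the seven surfaces, $\hX$ is one of the $Z_i$. So the final assertion follows from Propositions \ref{lifting} and \ref{bott}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{tame}]
In characteristic $p\geq7$, the first assertion is contained in Theorem \ref{main} and Proposition \ref{toric}. In characteristic zero, Proposition \ref{toric} again gives one direction. For the other, lift the endomorphism to $\hX$. Spread it out, together with the minimal resolution, over a finitely generated ring, and reduce at a general closed point of large characteristic. The degree $d$ and the embedding of $\Lambda$ in the Picard lattice are unchanged, and the reduced endomorphism is int-amplified of degree prime to $p$. By Propositions \ref{classification} and \ref{bott}, the reduction is toric, and either $d\geq5$ or it is the quartic of type $A_2+2A_1$. Theorem \ref{tables} and Lemma \ref{fields} show that $\hX$, which has the same type, is toric too. So $X$ is a toric quotient by Proposition \ref{toric}.

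The surface $S'(E_8)$ has class group $\Z$ and degree $1$. By Corollary \ref{exceptional} and the same reduction, it has no separable endomorphism of degree $>1$. Composing a separable surjection $\P^2\to S'(E_8)$ with a general finite projection $S'(E_8)\to\P^2$ would produce one.
\end{proof}

We have not treated characteristics $2$, $3$ and $5$. There the covers of Proposition \ref{lifting} can be inseparable, and the inequality $1/(6p)<1/30$ behind Proposition \ref{trinomial} fails. We also do not know whether (1) and (2) of Theorem \ref{main}, with $G$ allowed to fix curves, remain equivalent for klt del Pezzo surfaces that are not Gorenstein.

\end{document}
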